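\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\N}{{\mathbb N}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\dic}{{\mathscr W}}
\newcommand{\FS}{\overline{[0,1]}_F}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of spectral regularity]{A short proof of spectral regularity for the Kohmoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beckus, Bellissard and Thomas showed that the spectrum of the Kohmoto model is Lipschitz continuous on the completion of $[0,1]$ in the Farey metric.
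We give a short and self-contained proof.
Periodic, Sturmian and defect potentials are all compared through one identity for integer parts.
At coupling $V$, the Lipschitz constant is at most $\max\{|V|,2\pi\}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\label{sect-Intro}

A configuration $\omega\in\{0,1\}^\ZM$ and a number $V\in\RM$ determine the Schr\"odinger operator
\[
(H_{\omega,V}\psi)(n)=\psi(n-1)+\psi(n+1)+V\omega(n)\psi(n),\qquad \psi\in\ell^2(\ZM),\ n\in\ZM.
\]
In the {\em Kohmoto model} \cite{KKT83}, the configuration is a {\em mechanical word}
\begin{equation}
\label{eq:Mechanical}
\omega_\alpha(n):=\chi_{[1-\alpha,1)}(n\alpha \bmod 1)=\fl{(n+1)\alpha}-\fl{n\alpha},\qquad \alpha\in[0,1].
\end{equation}
Bellissard, Iochum and Testard \cite{BIT91} found that the spectrum varies continuously with $\alpha$ at irrational values and jumps at rational ones.
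Beckus, Bellissard and Thomas \cite{BBT24} turned this into a Lipschitz estimate for the Hausdorff distance $d_H$ of the spectra by changing the metric on $[0,1]$.
Their {\em Farey metric} can be written, for $\alpha<\beta$, as
\begin{equation}
\label{eq:FareyMetric}
d_F(\alpha,\beta)=\frac1q,\qquad q:=\text{the least denominator of a fraction in }[\alpha,\beta].
\end{equation}
The completion $\FS$ is the {\em Farey space}.
Its additional points are the one-sided limits $r_\pm$ of rational numbers $r$.
To each of them, \cite{BBT24} assigns a periodic configuration with one impurity, built from a continued fraction of $r$.

Here we define $\omega_x$ for every $x\in\FS$ as the pointwise limit of $\omega_\alpha$ as $\alpha\to x$.
Proposition~\ref{prop-Defects} shows that this gives the configurations of \cite{BBT24} up to a shift, and hence the same spectra.

\begin{exam}
As $\alpha$ decreases to $r=\frac23$, the words $\omega_\alpha$ converge to
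\[
\omega_{r_+}=\ldots110\ 110\ 111\cdot011\ 011\ldots\,,
\]
where the dot precedes the site $0$.
This is a shift of $\ldots110\ 110\ \boxed{1}\cdot110\ 110\ldots$, the configuration in \cite[exam.~1.1]{BBT24}.
\end{exam}

The following statement is \cite[thm.~1.2]{BBT24} with an explicit constant.

\begin{theo}
\label{theo-Main}
For all $V\in\RM$ and $x,y\in\FS$,
\[
d_H\big(\sigma(H_{\omega_x,V}),\sigma(H_{\omega_y,V})\big)\leq\max\{|V|,2\pi\}\cdot d_F(x,y).
\]
If $d_F(x,y)<1$, then the constant can be replaced by $2\pi$.
\end{theo}

\begin{proof}
See Section~\ref{ssect-Kohmoto}, where Proposition~\ref{prop-Dictionary} and Lemma~\ref{lem-Cutoff} are combined.
\end{proof}

For $|V|\geq2\pi$ the constant is the best possible, since $d_F(0,1)=1$ and the corresponding spectra are $[-2,2]$ and $[V-2,V+2]$.
The more general version \cite[thm.~5.1]{BBT24} is recovered in Theorem~\ref{theo-PatternEquiv}.
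The Diophantine estimate \cite[cor.~1.3]{BBT24} takes a form that is uniform in $V$.

\begin{coro}
Let $\frac pq\in(0,1)$ be a reduced fraction and let $\alpha\in[0,1]$ satisfy $|\alpha-\frac pq|<\frac1{q^2}$. Then
\[
d_H\big(\sigma(H_{\omega_\alpha,V}),\sigma(H_{\omega_{p/q},V})\big)\leq\frac{2\pi}{q},\qquad V\in\RM.
\]
\end{coro}

\begin{proof}
A fraction with denominator below $q$ differs from $\frac pq$ by more than $\frac1{q^2}$. So $d_F(\alpha,\frac pq)\leq\frac1q<1$.
\end{proof}

The only earlier proof of the Lipschitz estimate known to us is the original one, to which the recent account \cite{Bec26} also refers.
It first identifies $\FS$ isometrically with a space of subshifts, using results of Mignosi \cite{Mi91}, the complexity function and mediants.
It then determines the subshifts at $r_\pm$ as limits of periodic orbits, using Farey neighbors and known facts on standard words.
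Finally, it invokes the spectral estimates for subshifts from \cite{BBC19,BT21}.

Our simplification rests on the following observation.
Among $m+1$ consecutive integers, let $i$ be one for which $i\alpha$ has the smallest fractional part.
If $d_F(\alpha,\beta)<\frac1m$, then each $n$ among these integers satisfies
\[
\fl{n\alpha}-\fl{i\alpha}=\fl{(n-i)\alpha}=\fl{(n-i)\beta}.
\]
Thus any $m$ consecutive letters of $\omega_\alpha$ reappear in $\omega_\beta$ next to the origin.
Because the location is controlled, the statement passes to pointwise limits, and so to all of $\FS$ with no case distinction.
A cutoff estimate, proved in full below, finishes the argument.
Subshifts, word complexity and the arithmetic of Farey neighbors are not needed.
Continued fractions serve only to match our definition of $\omega_{r_\pm}$ with that of \cite{BBT24}.

The individual statements have precedents, and our contribution is the short route through them.
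That the subwords of length $m$ depend only on the Farey interval of the slope is due to Mignosi \cite{Mi91}.
That all of them occur next to the origin is known as well, see \cite[Property~3.19]{GMP06} and \cite{BLS21}.
The latter work also describes the pointwise limits of mechanical words at rational slopes.
The substitutions in Section~\ref{sect-Defects} are classical, see \cite[ch.~2]{Lot02}.
Cutting off approximate eigenfunctions is a standard way to compare spectra \cite{AMS90}.
The sharp form used here, including its constant, is that of Chandler-Wilde, Chonchaiya and Lindner \cite{CCL24}, and such localization was applied to potentials with common subwords in \cite{GGGLU22}.
None of these results is assumed below.

Section~\ref{sect-Words} defines the configurations $\omega_x$ and compares their subwords.
Section~\ref{sect-Defects} identifies them with those of \cite{BBT24}.
The spectral estimates are proved in Section~\ref{sect-Spectral}, which depends only on Section~\ref{sect-Words}.

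\section{Mechanical words on the Farey space}
\label{sect-Words}

In this section, the mechanical words are extended to $\FS$, and nearby points are shown to have the same subwords up to a given length.

\subsection{The Farey metric and integer parts}

We extend \eqref{eq:FareyMetric} symmetrically and set $d_F(\alpha,\alpha)=0$.
For $m\in\N=\{1,2,\ldots\}$, let $F_m$ be the set of fractions in $[0,1]$ with denominator at most $m$.
Two different points satisfy $d_F(\alpha,\beta)<\frac1m$ exactly if they lie in the same component of $[0,1]\setminus F_m$.
Hence $d_F$ is an ultrametric, and it is the one defined in \cite[sec.~3.1]{BBT24}.
Its values lie in the closed set $\{0,1,\frac12,\frac13,\ldots\}$, and so do the distances in $\FS$.

For $\alpha,\beta\in[0,1]$ and $m\in\N$, we have
\begin{equation}
\label{eq:Floors}
d_F(\alpha,\beta)<\frac1m\qquad\Longrightarrow\qquad\fl{n\alpha}=\fl{n\beta}\quad\text{for all integers }|n|\leq m.
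\end{equation}
Indeed, if the integer parts differ, then some integer $p$ lies between $n\alpha$ and $n\beta$, and so $\frac pn$ lies between $\alpha$ and $\beta$, endpoints included.

By \eqref{eq:Mechanical} and \eqref{eq:Floors}, each letter $\omega_\alpha(n)\in\{0,1\}$ is a uniformly continuous function of $\alpha$ with respect to $d_F$.
This justifies the following definition.

\begin{defini}
\label{def-omega}
For $n\in\ZM$, we denote by $x\mapsto\omega_x(n)$ the continuous extension of $\alpha\mapsto\omega_\alpha(n)$ to $\FS$.
\end{defini}

\subsection{The dictionaries}

Let $\dic_m(\omega)$ be the set of subwords $\omega(j)\ldots\omega(j+m-1)$, $j\in\ZM$, of a configuration $\omega$.
The {\em shifts} of $\omega$ are the configurations $T^i\omega:=\omega(\cdot-i)$, $i\in\ZM$.

\begin{proposi}
\label{prop-Dictionary}
If $x,y\in\FS$ and $m\in\N$ satisfy $d_F(x,y)<\frac1m$, then $\dic_m(\omega_x)=\dic_m(\omega_y)$.
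\end{proposi}

\begin{proof}
Fix $j\in\ZM$ and set $I:=\{j,\ldots,j+m\}$.
Take $\alpha,\beta\in[0,1]$ so close to $x,y$ that $d_F(\alpha,\beta)<\frac1m$, that $\omega_\alpha=\omega_x$ on $I$, and that $\omega_\beta=\omega_y$ on $\{-m,\ldots,m\}$.

Choose $i\in I$ with the smallest fractional part $\{i\alpha\}$.
For $n\in I$, we have $\{n\alpha\}-\{i\alpha\}\in[0,1)$ and $|n-i|\leq m$.
Together with \eqref{eq:Floors}, this gives
\[
\fl{n\alpha}-\fl{i\alpha}=\fl{(n-i)\alpha}=\fl{(n-i)\beta},\qquad n\in I.
\]
Subtracting consecutive equations, we obtain
\[
\omega_x(n)=\omega_\alpha(n)=\omega_\beta(n-i)=\omega_y(n-i),\qquad j\leq n<j+m.
\]
Thus $\dic_m(\omega_x)\subseteq\dic_m(\omega_y)$, and equality follows by symmetry.
\end{proof}

\section{Defects as pointwise limits}
\label{sect-Defects}

This section checks that Definition~\ref{def-omega} agrees with \cite[def.~4.7]{BBT24} up to a shift.
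On $[0,1]$ both are given by \eqref{eq:Mechanical}, so only the additional points of $\FS$ have to be considered.

Let $r\in[0,1]$ be rational.
For each large $m$, all sequences tending to $r$ strictly from the right eventually lie in the same component of $[0,1]\setminus F_m$.
They therefore have a common limit $r_+\in\FS$, provided $r<1$.
Likewise, sequences from the left define $r_-$ for $r>0$.

There are no further points.
Indeed, a $d_F$-Cauchy sequence that is not eventually constant lies, for each $m$, eventually in one component $I_m$ of $[0,1]\setminus F_m$.
As $I_m$ has length at most $\frac1m$, the sequence has a Euclidean limit.
An irrational limit belongs to every $I_m$ and so is also the $d_F$-limit.
A rational limit is an endpoint of $I_m$ for large $m$ and so is approached strictly from one side.

Next we recall the configurations of \cite[exam.~4.5, prop.~4.6]{BBT24}.
Put $g_a(t):=\frac1{a+t}$.
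Given $x=r_\pm$, take the continued fraction expansion
\[
r=g_{a_1}\circ\cdots\circ g_{a_\ell}(0),\qquad a_1,\ldots,a_\ell\in\N,\quad \ell\geq0,
\]
whose length $\ell$ is even if $x=r_+$ and odd if $x=r_-$.
Define the words
\[
s_{-1}:=1,\qquad s_0:=0,\qquad s_1:=0^{a_1-1}1,\qquad s_k:=s_{k-1}^{a_k}s_{k-2}\quad(2\leq k\leq\ell),
\]
where powers denote repetition.
The configuration assigned to $x$ in \cite{BBT24} is
\[
s_\ell^\infty s_{\ell-1}\cdot s_\ell^\infty:=\ldots s_\ell\, s_\ell\, s_{\ell-1}\cdot s_\ell\, s_\ell\ldots\,.
\]
This includes $0_+$, where $\ell=0$, and $1_-$, where $\ell=a_1=1$.

\begin{proposi}
\label{prop-Defects}
For $x=r_\pm$, the configuration $\omega_x$ is a shift of $s_\ell^\infty s_{\ell-1}\cdot s_\ell^\infty$.
\end{proposi}

\begin{proof}
For $a\in\N$, let $\tau_a$ be the substitution $0\mapsto0^{a-1}1$, $1\mapsto0^{a-1}10$.
It acts on a configuration $\rho$ letter by letter, with the $1$ coming from $\rho(0)$ placed at the site $0$.
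This action preserves pointwise convergence and maps shifts of $\rho$ to shifts of $\tau_a(\rho)$.
By induction on $k\geq1$, the composition $\tau_{a_1}\cdots\tau_{a_k}$ maps $0$ to $s_k$ and $1$ to $s_ks_{k-1}$.
It therefore suffices to show that $\omega_x$ is a shift of
\[
\eta:=\tau_{a_1}\cdots\tau_{a_\ell}(0^\infty1\cdot0^\infty).
\]

Set $\omega'_\alpha(n):=\ce{(n+1)\alpha}-\ce{n\alpha}$.
For $0<\alpha<1$, the ones of $\omega_\alpha$ are at the sites $\ce{j/\alpha}-1$ and those of $\omega'_\alpha$ at the sites $\fl{j/\alpha}$, where $j\in\ZM$.
If $\alpha=g_a(\beta)$ with $0<\beta<1$, then the distance from the $j$-th one to the next is $a+\omega'_\beta(j)$ and $a+\omega_\beta(j)$, respectively.
In $\tau_a(\rho)$, this distance is $a+\rho(j)$.
Hence
\begin{equation}
\label{eq:Substitution}
\omega_{g_a(\beta)}=T^{-1}\tau_a(\omega'_\beta)\qquad\text{and}\qquad\omega'_{g_a(\beta)}=\tau_a(\omega_\beta).
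\end{equation}

As $t\searrow0$, all ones of $\omega_t$ and $\omega'_t$ with $j\neq0$ escape to infinity, so both words converge to shifts of $0^\infty1\cdot0^\infty$.
Put $\alpha(t):=g_{a_1}\circ\cdots\circ g_{a_\ell}(t)$.
Applying \eqref{eq:Substitution} $\ell$ times shows that $\omega_{\alpha(t)}$ converges to a shift of $\eta$.
Since each $g_a$ is strictly decreasing, $\alpha(t)$ tends to $r$ from the right for even $\ell$ and from the left for odd $\ell$.
Thus $\alpha(t)\to x$ in $\FS$, and the limit of $\omega_{\alpha(t)}$ is $\omega_x$.
\end{proof}

\section{Spectral estimates}
\label{sect-Spectral}

We now pass from subwords to spectra.
The only fact needed about a bounded self-adjoint operator $A$ is
\begin{equation}
\label{eq:Distance}
\dist(E,\sigma(A))=\inf_{\|\psi\|=1}\|(A-E)\psi\|,\qquad E\in\RM.
\end{equation}
It implies $d_H(\sigma(A),\sigma(B))\leq\|A-B\|$ for any two such operators.

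\subsection{The Kohmoto model}
\label{ssect-Kohmoto}

Fix $V\in\RM$ and write $H_\omega:=H_{\omega,V}$.
The next lemma is a self-adjoint case of the localization estimate in \cite{CCL24}.

\begin{lemma}
\label{lem-Cutoff}
Let $\omega,\rho\in\{0,1\}^\ZM$ and $m\in\N$ satisfy $\dic_m(\omega)\subseteq\dic_m(\rho)$. Then
\[
\dist(E,\sigma(H_\rho))\leq\frac{2\pi}{m+1},\qquad E\in\sigma(H_\omega).
\]
\end{lemma}

\begin{proof}
Put $\theta:=\frac\pi{m+1}$.
Let $f\in\ell^2(\ZM)$ be the unit vector that is a positive multiple of $\sin(n\theta)$ on $\{1,\ldots,m\}$ and zero elsewhere, and set $f_j:=f(\cdot-j)$.
On the support of $f$, we have $f_1+f_{-1}=2\cos(\theta)f$. Therefore
\begin{equation}
\label{eq:Gradient}
\|f-f_{\pm1}\|^2=2-\langle f,f_1+f_{-1}\rangle=2-2\cos\theta\leq\theta^2.
\end{equation}

Let $\delta:=\dist(E,\sigma(H_\rho))$ and $\|\psi\|=1$.
The product $f_j\psi$ is supported on $m$ consecutive sites, on which $\omega$ agrees with a shift $\rho'$ of $\rho$.
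So $H_\omega(f_j\psi)=H_{\rho'}(f_j\psi)$, and $H_{\rho'}$ is unitarily equivalent to $H_\rho$.
By \eqref{eq:Distance},
\begin{equation}
\label{eq:Local}
\delta\|f_j\psi\|\leq\|(H_\omega-E)(f_j\psi)\|\leq\|f_j(H_\omega-E)\psi\|+\sum_{k=\pm1}\|(f_j-f_{j+k})\psi\|.
\end{equation}
The second inequality holds because $H_\omega(f_j\psi)-f_jH_\omega\psi$ has the value $\sum_{k=\pm1}\big(f_j(n+k)-f_j(n)\big)\psi(n+k)$ at $n$.

Now take the $\ell^2$-norm of \eqref{eq:Local} with respect to $j\in\ZM$.
Since $\sum_j\|h(\cdot-j)\varphi\|^2=\|h\|^2\|\varphi\|^2$ for all $h,\varphi\in\ell^2(\ZM)$, the triangle inequality and \eqref{eq:Gradient} give
\[
\delta\leq\|(H_\omega-E)\psi\|+2\theta.
\]
For $E\in\sigma(H_\omega)$, the infimum over $\psi$ yields $\delta\leq2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-Main}]
Let $x\neq y$, so that $d_F(x,y)=\frac1{m+1}$ for an integer $m\geq0$.
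If $m=0$, then the distance of the spectra is at most $\|H_{\omega_x}-H_{\omega_y}\|\leq|V|$.
If $m\geq1$, then $\dic_m(\omega_x)=\dic_m(\omega_y)$ by Proposition~\ref{prop-Dictionary}.
Lemma~\ref{lem-Cutoff}, applied in both directions, bounds the distance by $\frac{2\pi}{m+1}=2\pi\,d_F(x,y)$.
\end{proof}

\subsection{Strongly pattern equivariant Hamiltonians}

Let $K\subseteq\ZM$ be finite and non-empty, and let $R_0\in\N$.
For $k\in K$, let $t_k:\{0,1\}^\ZM\to\CM$ depend only on the letters at the sites $-R_0,\ldots,R_0$.
The family
\[
(H_\omega\psi)(n):=\sum_{k\in K}t_k(T^{-n}\omega)\,\psi(n+k),\qquad\omega\in\{0,1\}^\ZM,
\]
is a {\em strongly pattern equivariant Hamiltonian} if all its members are self-adjoint.
Set $R:=R_0+\max_{k\in K}|k|$.

\begin{theo}
\label{theo-PatternEquiv}
Every strongly pattern equivariant Hamiltonian satisfies
\[
d_H\big(\sigma(H_{\omega_x}),\sigma(H_{\omega_y})\big)\leq C\cdot d_F(x,y),\qquad x,y\in\FS,
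\]
with $C:=(2R+1)\sum_{k\in K}(2+\pi|k|)\,\|t_k\|_\infty$.
\end{theo}

\begin{proof}
Let $d_F(x,y)=\frac1{m+1}$.
If $m\leq2R$, then $\|H_{\omega_x}-H_{\omega_y}\|\leq2\sum_k\|t_k\|_\infty\leq\frac C{m+1}$.

If $m>2R$, then $\dic_m(\omega_x)=\dic_m(\omega_y)$ by Proposition~\ref{prop-Dictionary}.
We repeat the proof of Lemma~\ref{lem-Cutoff} with $f$ supported on $\{1,\ldots,m-2R\}$ and $\theta:=\frac\pi{m-2R+1}$.
The vector $H_\omega(f_j\psi)$ then depends only on $m$ consecutive letters of $\omega$, and shifted configurations still give unitarily equivalent operators.
So the first inequality in \eqref{eq:Local} remains true.
The second one holds with the sum replaced by $\sum_{k\in K}\|t_k\|_\infty\|(f_j-f_{j+k})\psi\|$.
Telescoping \eqref{eq:Gradient} gives $\|f-f_k\|\leq|k|\theta$.
Hence the distance of the spectra is at most $\theta\sum_k|k|\,\|t_k\|_\infty$, and the claim follows from $\theta\leq\frac{(2R+1)\pi}{m+1}$.
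\end{proof}

\end{document}
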